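\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\wM}{\widetilde M}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Coherence of one-relator graded algebras]{Coherence of one-relator graded algebras\\ and finite-dimensional representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Piontkovski proved that a graded algebra with one quadratic relation is graded coherent, and conjectured the same for one relation of any degree. We show that the conjecture fails, and that no effective criterion can replace it.

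To any finitely presented algebra $R$ we attach a graded algebra of global dimension 2, with two generators of degree one and one relation, which is coherent (equivalently, graded coherent) if and only if $R$ has no nonzero finite-dimensional module. Hence the coherence of such algebras is undecidable over every field. In characteristic zero, every recursively enumerable set of integers is the set of non-coherent members of some pencil $k\la x,y\ra/(f+\lambda g)$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an arbitrary field, and algebras are associative and unital. A graded algebra is a finitely generated algebra $A=k\oplus A_1\oplus A_2\oplus\dots$. Modules are right modules, and they carry no grading unless this is said explicitly.

An algebra is right coherent if its finitely generated right ideals are finitely presented. A graded algebra is graded right coherent if this is true of the homogeneous ones. Piontkovski~\cite[Th.~1.2]{P} proved that an algebra with one homogeneous quadratic relation is always graded coherent. Guided by Baumslag's question on one-relator groups, he proposed that the degree of the relation plays no role.

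\begin{conj}[{\cite[Conj.~1.1]{P}}]
\label{conj}
All one-relator graded algebras are graded coherent.
\end{conj}

This holds for monomial relations~\cite{P96}. Jaikin-Zapirain and Linton~\cite{JL} have since proved that one-relator groups are coherent, and that so are their group algebras in characteristic zero; they record Conjecture~\ref{conj} as a related problem. (The other conjecture stated in~\cite{P}, that of Bondal on regular algebras, was refuted in all dimensions $\ge4$ by G\'elinas~\cite{G}.)

One-relator graded algebras are tame in several other respects. For instance, their Poincar\'e--Betti series are rational~\cite{Ba}; see also~\cite{D}. With many relations, in contrast, Hilbert series can encode Diophantine equations~\cite{An85}. Our main theorem shows that, for coherence, one relation already suffices to encode the existence of finite-dimensional representations of an arbitrary algebra.

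\begin{theorem}[Theorem~\ref{main}]
\label{intro-main}
From a finite presentation of any algebra $R$ (not necessarily graded) one can write down a homogeneous polynomial $f_R\in k\la x,y\ra$, where $\deg x=\deg y=1$, with the following properties. The algebra $A=k\la x,y\ra/(f_R)$ has global dimension 2 and is left coherent, and these conditions are equivalent:

(i) $A$ is right coherent;

(ii) $A$ is graded right coherent;

(iii) $R$ has no nonzero finite-dimensional module.
\end{theorem}

In particular, Conjecture~\ref{conj} is false. Neither the number of generators nor the global dimension can be lowered, because algebras with one generator are Noetherian and graded algebras of global dimension one are free.

It is natural to ask instead for a description of the relations for which the conjecture holds. Together with a theorem of Bridson and Wilton~\cite{BW}, Theorem~\ref{intro-main} shows that there is no effective one.

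\begin{cor}
\label{intro-undec}
There are a recursive sequence of homogeneous polynomials $f_i\in\Z\la x,y\ra$ and a recursively enumerable, non-recursive set $\Sigma\subset\N$ such that, for every field $k$, the algebra $k\la x,y\ra/(f_i)$ is left and right coherent for $i\notin\Sigma$ and is not graded right coherent for $i\in\Sigma$.

Thus both coherence and graded coherence are undecidable for one-relator graded algebras. The relations which give coherent algebras cannot even be listed by an algorithm.
\end{cor}

In characteristic zero the problem remains undecidable for relations of one fixed degree, and even along one line in the space of relations. In the next statement, ``coherent'' may be read as either (i) or (ii), and the polynomials $f,g\in\Z\la x,y\ra$ are homogeneous of the same degree.

\begin{cor}
\label{intro-pencil}
(a) Let $\Sigma\subset\Z$ be any recursively enumerable set. There exist $f,g$ such that, for $\operatorname{char}k=0$ and $\lambda\in k$, the algebra $k\la x,y\ra/(f+\lambda g)$ is coherent if and only if $\lambda\notin\Sigma$.

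(b) There exist $f,g$ such that, for any $k$ and $\lambda\in k$, the algebra $k\la x,y\ra/(f+\lambda g)$ is coherent if and only if $\lambda$ is not a root of unity.

(c) There exists $f$ such that $k\la x,y\ra/(f)$ is coherent if and only if $\operatorname{char}k=0$.
\end{cor}

We make no attempt to minimize the degrees here. We also do not know whether the relations which give non-coherent algebras can be listed by an algorithm.

Our infinite families of syzygies have the same origin as in Polishchuk's two-relator algebra $k\la x,y,z\mid yz-zy,\,zx\ra$ (see~\cite{Pol} and~\cite[Sect.~1]{P}): a commutation rule carries a zero divisor to arbitrarily high degrees. We arrange that the rule applies only to those elements of a module which satisfy prescribed equations. The main work is the implication (iii)$\Rightarrow$(i), where a matrix solution of these equations has to be extracted from an arbitrary finitely presented module with infinitely many syzygies.

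Section~\ref{s-back} collects the background. In Section~\ref{s-crit} we prove a dimension estimate and deduce a sufficient condition for coherence. Section~\ref{s-subst} studies two substitutions of words for the generators. One reduces the number of generators to two; the other turns a question about the annihilator of a generator into the question of coherence. Theorem~\ref{intro-main} is proved in Section~\ref{s-main}, and its corollaries in Section~\ref{s-undec}.

\section{Background}
\label{s-back}

\subsection{One-relator algebras of global dimension 2}

Let $X$ be a finite set of letters of positive degrees. A polynomial $g\in k\la X\ra$ without constant term has unique expansions
$$
g=\sum_{z\in X}g_z\,z=\sum_{z\in X}z\,g^z .
$$
For a $k\la X\ra$-module $M$ we put
$$
\ann_M(g)=\{m\in M\mid mg=0\},\qquad K_g(M)=\bigcap_{z\in X}\ann_M(g_z)\subset\ann_M(g).
$$

By a \emph{one-relator algebra} we mean $A=k\la X\ra/(f)$, where $f\ne0$ is homogeneous and all its words have length at least two. The minimal graded free resolution of the left module $k$ begins with $A\to A^X\to A$. Tensoring it with an $A$-module $M$ gives the complex
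\begin{equation}
\label{complex}
M\longrightarrow M^X\longrightarrow M,\qquad m\mapsto(mf_z)_z,\quad (m_z)_z\mapsto\sum_z m_zz,
\end{equation}
whose middle homology is $\tor_1^A(M,k)$.

The algebra $A$ has global dimension 2 if and only if $K_f(A)=0$, and then $\tor_2^A(M,k)=K_f(M)$. The global dimension may be taken here on either side, and over graded or over all modules, since it equals the length of the minimal bimodule resolution of $A$; see~\cite{Be}.

\subsection{Coherence}

An algebra is right coherent exactly when every map between free modules of finite rank has a finitely generated kernel~\cite{C}, and likewise in the graded case. The second half of the next proof adapts an argument of~\cite[Sect.~3]{JL}.

\begin{lemma}
\label{l-coh}
Let $A=k\la X\ra/(f)$ be a one-relator algebra of global dimension 2. Then $A$ is (graded) right coherent if and only if $\dim K_f(M)<\infty$ for every finitely presented (graded) module $M$.
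\end{lemma}

\begin{proof}
If $A$ is coherent, then $M$ has a resolution by free modules of finite rank, so $\tor_2^A(M,k)$ is finite-dimensional.

Conversely, take an exact sequence $0\to Q\to A^p\to A^q\to M\to0$. The kernel of $Q/QA_+\to k^p$ is $\tor_2^A(M,k)$. If it is finite-dimensional, then $Q=Q_0+QA_+$ for a finitely generated submodule $Q_0$. The module $Q$ is projective, so it is a direct summand of a free module $A^{(I)}$, and $Q_0\subset A^{I_0}$ for a finite set $I_0\subset I$. Since $Q=Q_0+QA_+^j$ for every $j$, the coordinates outside $I_0$ of any element of $Q$ lie in $\bigcap_jA_+^j=0$. Thus $Q$ is a direct summand of $A^{I_0}$.
\end{proof}

\subsection{Homogenization of a module}
\label{ss-hom}

Let $M$ be a module over a graded algebra $A$, given by $q$ generators and $p$ relations. Place the generators in degree zero and homogenize the relations with a central variable $t$ of degree one. The result is a nonnegatively graded $A[t]$-module $\wM=A[t]^q/\widetilde J$ with finite-dimensional components.

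The map $\pi:\wM\to\wM/\wM(t-1)=M$ identifies $M$ with the direct limit of the spaces $\wM_j$ under multiplication by $t$. Hence, if $m\in M$ is killed by finitely many homogeneous elements of $A$, then for all large $j$ it has a preimage in $\wM_j$ killed by the same elements.

Since $A[t]^q$ is free over $A$, the graded $k[t]$-module $\tor_1^A(\wM,k)$ embeds in $\widetilde J/\widetilde JA_+$, which has $p$ homogeneous generators over $k[t]$. Therefore
\begin{equation}
\label{tor1}
\tor_1^A(\wM,k)\text{ is finitely generated over }k[t],\quad\text{and}\quad\dim\tor_1^A(\wM,k)_j\le p
\end{equation}
for all $j$.

\subsection{Operators modulo finite rank}

For an infinite-dimensional vector space $Z$, let $\cQ(Z)$ be the quotient of $\End_kZ$ by the ideal of operators of finite rank. Operators are written on the right. A linear map to $Z$ defined on a subspace of finite codimension determines an element of $\cQ(Z)$. The following lemma is an algebraic version of the symbol of a Toeplitz operator.

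\begin{lemma}
\label{l-symbol}
Let $\tau$ be a locally nilpotent operator on $Z$ with finite-dimensional kernel. Then $Z\tau$ has finite codimension, $\tau$ is invertible in $\cQ(Z)$, and its centralizer in $\cQ(Z)$ is isomorphic to the $k$-algebra $\Mat_\nu\bigl(k((\tau))\bigr)$ for some $\nu\ge1$.
\end{lemma}

\begin{proof}
As a module over $O=k[[\tau]]$, the space $Z$ is an essential extension of its finite-dimensional socle, so it is Artinian. By Matlis duality it is the direct sum of a finite-dimensional module and $\nu\ge1$ copies of $k((\tau))/O$. Removing the first summand changes neither $\cQ(Z)$ nor the class of $\tau$, so we may assume that it is zero.

Now $\tau$ is surjective, hence invertible in $\cQ(Z)$, and its centralizer in $\End_kZ$ is $\Mat_\nu(O)$. We obtain a homomorphism from the simple algebra $\Mat_\nu(O)[\tau^{-1}]=\Mat_\nu\bigl(k((\tau))\bigr)$ to the centralizer of $\tau$ in $\cQ(Z)$. It remains to see that it is onto. If $\xi\tau-\tau\xi$ has finite rank, then its image is killed by some $\tau^i$. So $\xi\tau^i$ commutes with $\tau$ and lies in $\Mat_\nu(O)$.
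\end{proof}

\section{A criterion for coherence}
\label{s-crit}

Let $g\in k\la Y\ra$ be homogeneous of degree $e>0$. A \emph{good zero} of $g$ is an algebra homomorphism $\eps:k\la Y\ra\to k$ such that $\eps(g)=0$ and $\eps(g^z)\ne0$ for some $z\in Y$. For a $k\la Y\ra$-module $N$, let $H_g(N)$ be the middle homology of
$$
\ann_N(g)\longrightarrow N^Y\longrightarrow N,\qquad m\mapsto(mg_z)_z,\quad(m_z)_z\mapsto\sum_zm_zz .
$$
If $N$ is graded, we grade $N^Y$ so that the second map preserves degrees.

\begin{lemma}
\label{l-count}
Suppose that $g$ has a good zero $\eps$ and that $N$ is nonnegatively graded with finite-dimensional components. Then $\dim K_g(N)_{\le j-e}\le\dim H_g(N)_{\le j}$ for all $j$.
\end{lemma}

\begin{proof}
Let $Z=\ann_N(g)$, and let $C$ be the kernel of $N^Y\to N$. Then
$$
\dim C_{\le j}=\dim Z_{\le j-e}-\dim K_g(N)_{\le j-e}+\dim H_g(N)_{\le j},
$$
so we need the inequality $\dim Z_{\le j-e}\le\dim C_{\le j}$. Put
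$$
C'=\Bigl\{(m_z)\in(N^Y)_{\le j}\Bigm|\sum_zm_z\bigl(z-\eps(z)\bigr)=0\Bigr\}.
$$
The highest homogeneous component of an element of $C'$ lies in $C$. Hence $\dim C'\le\dim C_{\le j}$.

Apply to the words of $g$ the identity, familiar from the Fox calculus,
$$
z_1\cdots z_l-\eps(z_1\cdots z_l)=\sum_{i=1}^lz_1\cdots z_{i-1}\bigl(z_i-\eps(z_i)\bigr)\eps(z_{i+1}\cdots z_l).
$$
Since $\eps(g)=0$, we get $g=\sum_z\hat g_z(z-\eps(z))$, where $\hat g_z$ has degree at most $e-\deg z$ and constant term $\eps(g^z)$. Thus $m\mapsto(m\hat g_z)_z$ maps $Z_{\le j-e}$ to $C'$. One of the constant terms is nonzero, so the lowest component of $m$ survives, and this map is injective.
\end{proof}

\begin{prop}
\label{p-bound}
Let $A=k\la X\ra/(f)$ be a one-relator algebra, and let $M$ be a finitely presented $A$-module with $p$ relations. Let $Y\subset X$, and let $g\in k\la Y\ra$ have a good zero. If the graded vector space $H_g(\wM)$ is a subquotient of $\tor_1^A(\wM,k)$, then $\dim K_g(M)\le p$.
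\end{prop}

\begin{proof}
By Lemma~\ref{l-count} and~(\ref{tor1}), we have $\dim K_g(\wM)_{\le j-e}\le p(j+1)$ for all $j\ge 0$. If $K_g(M)$ contained $p+1$ independent elements, then their preimages would give $\dim K_g(\wM)_j\ge p+1$ for all large $j$. These two estimates are incompatible.
\end{proof}

\begin{cor}
\label{c-crit}
If $f$ has a good zero, then the one-relator algebra $A=k\la X\ra/(f)$ has global dimension 2 and is right coherent.
\end{cor}

\begin{proof}
Take $Y=X$ and $g=f$, so that $H_f(\wM)=\tor_1^A(\wM,k)$. For $M=A$ and $p=0$ we get $K_f(A)=0$. Now apply the proposition to an arbitrary $M$ and use Lemma~\ref{l-coh}.
\end{proof}

This criterion is a relative of~\cite[Prop.~3.2]{P} and of the one in~\cite[Sect.~3]{JL}. The one-dimensional module given by $\eps$ takes the place of the Noetherian quotient in the former and of the division ring in the latter.

\section{Substitutions of words}
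\label{s-subst}

In this section $B=k\la X\ra/(f)$ is a one-relator algebra of global dimension 2.

\subsection{Restriction of modules}
\label{ss-restr}

Let $G$ be another graded free algebra, and let $\varphi:k\la X\ra\to G$ be a homomorphism which multiplies all degrees by the same number. Suppose that the elements $\varphi(z)$, $z\in X$, are distinct words, none of which is a suffix of another. Let $\mu$ be their maximal length. Put $A=G/(\varphi(f))$; every $A$-module is a $B$-module via $\varphi$.

Write a finitely presented $A$-module as
$$
M=E/J,\qquad E=G^q,\qquad J=PG+E\varphi(f)G,
$$
where $P\subset E$ is a finite-dimensional subspace. A monomial of $E$ is a free generator times a word. Call a word or a monomial \emph{reduced} if it ends with none of the words $\varphi(z)$, and let $T\subset E$ be the span of the reduced monomials. Every monomial is uniquely a reduced one times a product of words $\varphi(z)$. So $E=T\otimes k\la X\ra$ as a $k\la X\ra$-module, and the submodule $J$ is generated by the spaces $Pv$ and $E\varphi(f)v$, where $v$ runs over the reduced words.

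The quotient of $E$ by the submodule generated by $E\varphi(f)$ is $T\otimes B$. Hence $M$ is the quotient of the free $B$-module $T\otimes B$ by the following relations:

(R1) the finite-dimensional space $P_0=\sum Pv$, the sum being over reduced $v$ of length $|v|<\mu$;

(R2) the spaces $Pv$ for reduced $v$ with $|v|\ge\mu$, which lie in $T$;

(R3) the spaces $E\varphi(f)v$ for nonempty reduced $v$.

\subsection{Words without overlaps}

Number the letters of $X$ as $z_1,z_2,\dots$, put $\kappa=|X|+4$, and define $\psi:k\la X\ra\to k\la x,y\ra$, where $\deg x=\deg y=1$, by
\begin{equation}
\label{psi}
\psi(z_i)=x^2y^ixy^{\kappa\deg z_i-i-3}.
\end{equation}
This map multiplies degrees by $\kappa$. Each word $\psi(z)$ begins with $x$ and ends with $y$. It contains $x^2$ only at its beginning, and therefore:

$(*)$ none of the words $\psi(z)$ is a subword of another, and no nonempty proper prefix of one of them is a suffix of any of them.

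Such sets of words are the standard examples of Anick's strongly free sets~\cite{An82}.

\begin{prop}
\label{p-two}
The algebra $A=k\la x,y\ra/(\psi(f))$ has global dimension 2. If $B$ is right (left) coherent, then so is $A$. If $A$ is graded right coherent, then so is $B$.
\end{prop}

\begin{proof}
We use Subsection~\ref{ss-restr} with $\varphi=\psi$. By $(*)$, the relations (R3) lie in $T$. So $M$ is the quotient of a free $B$-module by the finitely many relations (R1). Thus $M$ is the direct sum of a finitely presented $B$-module $N$ and a free one, with $N=0$ if $P=0$. As $K_f(B)=0$,
$$
\{m\in M\mid m\psi(f_z)=0\text{ for all }z\in X\}=K_f(N).
$$

Write $\psi(z)=w_zy$. Then $K_{\psi(f)}(M)$ consists of all $m$ with $\sum_zm\psi(f_z)w_z=0$. Let $\partial_z:E\to E$ be the linear map which deletes the suffix $w_z$ from a monomial, and kills the monomials without this suffix. None of the words $w_z$ is a suffix of another, so $\partial_z\bigl(\sum_{z'}e_{z'}w_{z'}\bigr)=e_z$ for any $e_{z'}\in E$.

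Let $e\in E$ and let $v$ be a word. If $|v|\ge|w_z|$, then $\partial_z(ev)\in eG$. If $|v|<|w_z|$, then $\partial_z(e\psi(f)v)=0$ by $(*)$. Hence
$$
\partial_zJ\subset J+P_1,\qquad\text{where }P_1=\sum_{z'\in X}\sum_{|v|<\mu}\partial_{z'}(Pv).
$$
Consequently, for $m\in K_{\psi(f)}(M)$ all the elements $m\psi(f_z)$ lie in the image of the finite-dimensional space $P_1$. This gives
$$
\dim K_{\psi(f)}(M)\le\dim K_f(N)+|X|\dim P_1 .
$$
For $M=A$ and $P=0$, we see that $A$ has global dimension 2 and is a free right $B$-module with a basis containing $1$. For general $M$, Lemma~\ref{l-coh} shows that right coherence passes from $B$ to $A$.

We have used only $(*)$ and the first and last letters of the words. These properties survive when all words are reversed and $x$ is interchanged with $y$, so the left-hand versions of the above conclusions hold as well. In particular, $N\to N\otimes_BA$ is injective for every $B$-module $N$. This map sends $K_f(N)$ into $K_{\psi(f)}(N\otimes_BA)$, and the last assertion follows from Lemma~\ref{l-coh}.
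\end{proof}

\subsection{Words overlapping in one letter}

Let $b\in X$ be a letter of degree one. Adjoin a new letter $u$ of degree one, and in $G=k\la X,u\ra$ give each $z\in X$ the new degree $3\deg z-2$. Then
\begin{equation}
\label{chi}
\chi:k\la X\ra\to G,\qquad\chi(z)=buz\quad(z\in X)
\end{equation}
multiplies degrees by three. The word $\chi(b)=bub$ now overlaps each $\chi(z)$.

\begin{prop}
\label{p-overlap}
Suppose that $\ann_B(b)=0$. Then $A=G/(\chi(f))$ has global dimension 2, and the following hold.

(a) If $K_f(N)$ and $\ann_N(b)$ are finite-dimensional for every finitely presented $B$-module $N$, then $A$ is right coherent.

(b) If $\ann_N(b)$ is infinite-dimensional for some finitely presented graded $B$-module $N$, then $A$ is not graded right coherent.
\end{prop}

\begin{proof}
Note that $\chi(f)_z=\chi(f_z)bu$ for $z\in X$, and $\chi(f)_u=0$.

$(a)$ We use Subsection~\ref{ss-restr} with $\varphi=\chi$ and $\mu=3$, and first determine the structure of $M$ over $B$. Let $E^\circ$ be the span of the monomials which do not end with $b$. Let $T'$ be the span of those which end with none of the words $uz$, $z\in X$. Then
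$$
T=T'\oplus\bigoplus_{z\in X}E^\circ uz .
$$
We sort the relations (R2) and (R3) according to the reduced word $v$.

If $v$ ends with none of the words $uz$, then the relations lie in $T'$. (For $|v|=1$ this holds because no word of $\chi(f)$ ends with $u$.) Let $\overline T$ be the quotient of $T'$ by them.

If $v=v'uz$ with $v'$ nonempty, then $v'$ does not end with $b$. These relations span $\bigoplus_zJ^\circ uz$, where
$$
J^\circ=\sum_{v'}\bigl(P+E\chi(f)\bigr)v'\subset E^\circ\cap J
$$
does not depend on $z$. Put $\overline E=E^\circ/J^\circ$.

There remain the relations (R3) with $v=uz$. Write $\chi(f)=f^\circ+\chi(f_b)bub$, where $f^\circ=\sum_{z\ne b}\chi(f_z)buz$. For $e\in E$,
$$
e\chi(f)uz=ef^\circ\cdot uz+e\chi(f_b)bu\cdot\chi(z).
$$
Let $\alpha(e)\in\overline E$ and $\beta(e)\in\overline T$ be the classes of $ef^\circ$ and $e\chi(f_b)bu$.

Thus $M$ is generated over $B$ by $\overline T$ and by one copy of $\overline E$ for each $z\in X$. Its relations are (R1) and
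$$
\alpha(e)^{(z)}+\beta(e)\cdot z=0\qquad(e\in E,\ z\in X),
$$
where the superscript indicates the copy and the dot is the action of $B$. For $e$ in a complement to $\ker\alpha$, these relations merely eliminate the generators $\alpha(E)^{(z)}$. For $e\in\ker\alpha$, they say that the space of generators $V=\beta(\ker\alpha)$ is killed by $B_+$. So $M$ is the quotient by (R1) of the direct sum of a free module and the trivial module $V$. The relations (R1) involve only finitely many generators, whence
$$
M=N\oplus\Phi\oplus V_1
$$
as a $B$-module. Here $N$ is finitely presented (and zero if $P=0$), $\Phi$ is free, and $V_1$ is a trivial module contained in the image of $V$.

Let $D$ be the annihilator of $b\in B$ in the $B$-module $N$. Since $\ann_B(b)=0$ and $M\chi(B_+)\subset N\oplus\Phi$, we have
\begin{equation}
\label{inD}
m\in M\chi(B_+)\ \text{ and }\ m\,bub=0\quad\Longrightarrow\quad m\in D .
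\end{equation}

We apply this twice, recalling that the polynomials $f_z$ have no constant terms. First, let $e\in\ker\alpha$. Then both $ef^\circ$ and $e\chi(f)$ lie in $J$, so the image $m\in M$ of $e\chi(f_b)$ satisfies $m\,bub=0$ and belongs to $D$. The image of $\beta(e)$ is $m\,bu$. Hence $\dim V_1\le\dim D$.

Second, by~(\ref{inD}) the map $m\mapsto(m\chi(f_z))_z$ sends $K_{\chi(f)}(M)$ to $D^X$. Its kernel is $K_f(N)\oplus V_1$. Therefore
$$
\dim K_{\chi(f)}(M)\le\dim K_f(N)+(|X|+1)\dim D .
$$
So far the hypothesis of $(a)$ has not been used, and the case $M=A$, $P=0$ shows that $A$ has global dimension 2. Now $(a)$ follows from Lemma~\ref{l-coh}.

$(b)$ The $A$-module $M=N\otimes_BA$ is graded and finitely presented. Put $\iota(m)=m\otimes bu$ for $m\in N$. If $m\in\ann_N(b)$, then $\iota(m)b=m\otimes\chi(b)=0$. All the polynomials $\chi(f)_z$ lie in $bG$, so $\iota(m)\in K_{\chi(f)}(M)$. By Lemma~\ref{l-coh}, it is enough to show that $\iota$ is injective.

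Let $G$ act on triples $\mathbf m=(m_0,m_1,m_2)\in N^3$ by
$$
\mathbf m\,u=(0,0,m_1),\qquad\mathbf m\,b=(m_2b,m_0,0),\qquad\mathbf m\,z=(m_2z,0,0)\quad(z\in X\setminus\{b\}).
$$
Then $\mathbf m\,bu=(0,0,m_0)$ and $\mathbf m\,\chi(z)=(m_0z,0,0)$ for all $z\in X$. So $N^3$ is an $A$-module, and $m\mapsto(m,0,0)$ is $B$-linear. The induced map $M\to N^3$ sends $\iota(m)$ to $(0,0,m)$.
\end{proof}

For example, $B=k[a,b]$ and $N=B/bB$ give the non-coherent algebra $k\la a,b,u\mid buabub-bubbua\ra$.

\section{One-relator algebras and matrix equations}
\label{s-main}

\subsection{A conditional commutation rule}
\label{ss-B}

Let $a,b$ be letters of degree one, let $n\ge2$, and put $r=a^nb-ba^n$. Let $h_0,\dots,h_s\in k\la a,b\ra$ be homogeneous polynomials of given degrees between $1$ and $2n$; zero polynomials are allowed. Denote the list
$$
r,\quad ar,\quad br,\quad h_0,\ \dots,\ h_s
$$
by $g_1,\dots,g_{s+4}$. Take new letters $y_i$ with $\deg y_i=2n+1-\deg g_i$, and define
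\begin{equation}
\label{B}
B=k\la a,b,y_1,\dots,y_{s+4}\ra/(f),\qquad f=a^nr+\sum_ig_iy_i .
\end{equation}
Thus $f_a=a^nr_a$, $f_b=a^nr_b=a^{2n}$ and $f_{y_i}=g_i$.

\begin{prop}
\label{p-matrices}
The algebra $B$ has global dimension 2, and $\ann_B(b)=0$.

Suppose that $K_f(M)$ or $\ann_M(b)$ is infinite-dimensional for some finitely presented $B$-module $M$. Then the equations $h_0=\dots=h_s=0$ have a solution in square matrices $a,b$ of positive size over an extension field of $k$, with $a$ invertible.
\end{prop}

\begin{proof}
Order the words by degree and then lexicographically from the right, with $y_1$ as the greatest letter. The leading word of $f$ contains $y_1$ exactly once, at its end, so it does not overlap itself. By the diamond lemma~\cite{Bg}, the words which do not contain it form a basis of $B$. This set of words is closed under right multiplication by $a$ and $b$. So right multiplication by any nonzero element of $k\la a,b\ra$ is injective on $B$. In particular, $\ann_B(b)=0$ and $K_f(B)\subset\ann_B(r)=0$.

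For a $B$-module $N$, put
$$
Z(N)=\ann_N(r),\qquad S(N)=\bigcap_i\ann_N(g_i).
$$
The choice of $g_1,g_2,g_3$ and the relation $f$ give
\begin{equation}
\label{incl}
S(N),\quad S(N)a,\quad S(N)b,\quad S(N)a^n\ \subset\ Z(N).
\end{equation}
Let $C(N)$ be the space of pairs $(m_a,m_b)$ with $m_aa+m_bb=0$. Extended by zeros at the places $y_i$, such a pair is a cycle of the complex~(\ref{complex}) for $N$. It is the boundary of $m'$ exactly when $m'\in S(N)$ and $(m_a,m_b)=(m'a^nr_a,m'a^nr_b)$. Writing $\delta(m)=(mr_a,mr_b)$, we get a natural embedding
\begin{equation}
\label{emb}
C(N)\big/\delta\bigl(S(N)a^n\bigr)\hookrightarrow\tor_1^B(N,k).
\end{equation}
Now let $M$ be as in the statement, and put $Z=Z(M)$, $S=S(M)$.

\emph{Step 1: the space $S$, and hence $Z$, is infinite-dimensional.} We have $K_f(M)\subset S$. Also, $m\mapsto(0,m)$ induces a map from $\ann_M(b)$ to the finite-dimensional space $\tor_1^B(M,k)$, and by~(\ref{emb}) its kernel lies in $Sa^{2n}$. So if $S$ were finite-dimensional, both $K_f(M)$ and $\ann_M(b)$ would be.

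\emph{Step 2: the space $K_r(M)$ is finite-dimensional.} Take $Y=\{a,b\}$. By~(\ref{incl}) and~(\ref{emb}), the graded space $H_r(\wM)=C(\wM)/\delta(Z(\wM))$ is a subquotient of $\tor_1^B(\wM,k)$. Since $r^b=-a^n$, the polynomial $r$ has the good zero $\eps(a)=1$, $\eps(b)=0$. So Proposition~\ref{p-bound} applies.

\emph{Step 3: division by $a^n$.} The kernel of $\delta$ on $N$ is $K_r(N)$. Hence~(\ref{emb}) gives a $k[t]$-linear embedding
$$
Z(\wM)\big/\bigl(S(\wM)a^n+K_r(\wM)\bigr)\hookrightarrow\tor_1^B(\wM,k).
$$
By~(\ref{tor1}), the left-hand side is generated over $k[t]$ by the classes of finitely many homogeneous elements of $Z(\wM)$. Let $W\subset Z$ be spanned by their images under $\pi$ and by $K_r(M)$. By Step 2, $\dim W<\infty$.

Put $Z_j=\pi(Z(\wM)_j)$. By Subsection~\ref{ss-hom}, these spaces form an ascending chain with union $Z$, and $Z_j=0$ for $j<0$. By the choice of $W$,
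$$
Z_j\subset W+(S\cap Z_{j-n})a^n\qquad\text{for all }j.
$$
Choose a basis of $Z$ which contains a basis of every $Z_j$. For each basis vector $m\in Z_j\setminus Z_{j-1}$, pick $m\tau\in S\cap Z_{j-n}$ such that $m-(m\tau)a^n\in W$. This defines a linear operator $\tau$ on $Z$ with
\begin{equation}
\label{tau}
Z_j\tau\subset S\cap Z_{j-n},\qquad m-(m\tau)a^n\in W\quad\text{for all }m\in Z .
\end{equation}
The first property shows that $\tau$ is locally nilpotent, and the second that $\ker\tau\subset W$. So Lemma~\ref{l-symbol} applies to $\tau$. In particular $Z\tau$, and therefore $S$, has finite codimension in $Z$.

\emph{Step 4: the matrices.} By~(\ref{incl}), the elements $a$ and $b$ map $S$ to $Z$. It follows that every $g\in k\la a,b\ra$ maps some subspace of finite codimension in $Z$ to $Z$. This defines a unital homomorphism $\theta:k\la a,b\ra\to\cQ(Z)$. As $Sg_i=0$, we have $\theta(r)=0$ and $\theta(h_i)=0$.

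By~(\ref{tau}), $\tau\,\theta(a^n)=1$ in $\cQ(Z)$, that is, $\theta(a)^n=\tau^{-1}$. So $\theta(a)$ is invertible, and it and its inverse commute with $\tau$. The equality $\theta(r)=0$ says that $\theta(b)$ commutes with $\tau$ as well. By Lemma~\ref{l-symbol}, $\theta(a)$ and $\theta(b)$ are the required matrices over the field $k((\tau))$.
\end{proof}

\subsection{Encoding an arbitrary algebra}

Let $R=k\la\xi_1,\dots,\xi_l\ra/(\rho_1,\dots,\rho_s)$ with $l\ge1$, and choose $d\ge1$ such that all words in the relations have length at most $d$. Put $\omega=4l+1$ and $n=\omega d$. For $1\le i\le l$, let
$$
c_i=\sum_{j=0}^{\omega-1}a^j\,b\,a^{l+i-1}\,b\,a^{2\omega-j-l-i-1};
$$
this is a homogeneous polynomial of degree $2\omega$. Let $h_0=a^\omega b-ba^\omega$. For $1\le j\le s$, let $h_j$ be the polynomial of degree $2n$ obtained from $\rho_j$ by the replacement of words
$$
\xi_{i_1}\cdots\xi_{i_e}\longmapsto c_{i_1}\cdots c_{i_e}\,a^{2\omega(d-e)}\qquad(0\le e\le d).
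$$
From now on $B$ and $f$ are defined by~(\ref{B}) with these data.

\begin{lemma}
\label{l-encode}
(a) If $R$ has no nonzero finite-dimensional module, then $K_f(N)$ and $\ann_N(b)$ are finite-dimensional for all finitely presented $B$-modules $N$.

(b) Otherwise, $\ann_N(b)$ is infinite-dimensional for some finitely presented graded $B$-module $N$.
\end{lemma}

\begin{proof}
$(a)$ If the conclusion fails, take the matrices $a,b$ given by Proposition~\ref{p-matrices}. Since $h_0=0$, the matrix $a^\omega$ commutes with $b$. So the value of $\rho_j$ at the matrices $\xi_i=c_ia^{-2\omega}$ is $h_ja^{-2n}=0$. By the Nullstellensatz, the equations $\rho_j=0$ have a matrix solution of the same size over a finite extension of $k$. This gives a nonzero finite-dimensional $R$-module.

$(b)$ Let $U\ne0$ be a finite-dimensional $R$-module. Define a sequence $\gamma_j\in R$ of period $\omega$ by setting $\gamma_0=1$, $\gamma_{l+i}=\xi_i$ for $1\le i\le l$, and $\gamma_j=0$ for the other residues. In particular, $\gamma_1=0$. Let $L=\bigoplus_{j\ge0}Ue_j$ be a sum of copies of $U$, with
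$$
(ve_j)a=ve_{j+1},\qquad(ve_j)b=(v\gamma_j)e_{j+1},\qquad Ly_i=0 .
$$
By periodicity, $h_0$ and $r$ act on $L$ as zero. Further,
$$
(ve_q)c_i=\Bigl(v\sum_{j\bmod\omega}\gamma_j\gamma_{j+l+i}\Bigr)e_{q+2\omega}=(v\xi_i)e_{q+2\omega}.
$$
Indeed, let $j,j'\in\{0,l+1,\dots,2l\}$ and $j'-j\equiv l+i\pmod\omega$. Both sides lie between $-2l$ and $2l$, so they are equal, and this forces $j=0$. It follows that $h_1,\dots,h_s$ act as zero too. Thus $Lg_i=0$ for all $i$, and $L$ is a $B$-module.

Let $N$ be the finitely presented graded $B$-module generated by the vector space $U$ in degree zero, subject to the relations
\begin{equation}
\label{rule}
v\,a^jb=(v\gamma_j)\,a^{j+1}\qquad(v\in U)
\end{equation}
for $0\le j<2n$. We claim that~(\ref{rule}) then holds in $N$ for all $j$. Let $j\ge2n$, assume it for the smaller exponents, and put $m=va^{j-2n}$. A word in $a,b$ of length at most $2n$ acts on $m$ by the same formulas as on $ve_{j-2n}\in L$. Hence $mg_i=0$ for all $i$, and
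$$
0=mf=ma^nr=v\,a^jb-v\,a^{j-n}b\,a^n=v\,a^jb-(v\gamma_{j-n})\,a^{j+1}.
$$
Since $\omega$ divides $n$, this proves the claim.

Fix $v\ne0$. By the claim, $va^j\in\ann_N(b)$ for all $j\equiv1\pmod\omega$. These elements are linearly independent, because the homomorphism $N\to L$ given by $v\mapsto ve_0$ takes them to the elements $ve_j$.
\end{proof}

\begin{theorem}
\label{main}
Apply to $f$ the substitution~(\ref{chi}) and then the substitution~(\ref{psi}), and put $f_R=\psi(\chi(f))\in k\la x,y\ra$. The algebra $A=k\la x,y\ra/(f_R)$ has global dimension 2 and is left coherent. If $R$ has no nonzero finite-dimensional module, then $A$ is right coherent. Otherwise, $A$ is not graded right coherent.
\end{theorem}

\begin{proof}
By Proposition~\ref{p-two}, it is enough to prove the same assertions for the algebra
$$
A'=k\la a,b,u,y_1,\dots,y_{s+4}\ra/(\chi(f)).
$$
By the first part of Proposition~\ref{p-matrices}, we may apply Proposition~\ref{p-overlap} to $B$. Together with Lemma~\ref{l-encode}, it gives everything except left coherence.

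Put $\eps(a)=\eps(b)=\eps(u)=1$ and $\eps(y_i)=0$. Then $\eps(\chi(f))=0$, while $\chi(f)_b=\chi(a^{2n})bu$ has the value $1$. So $\eps$ is a good zero of the polynomial obtained from $\chi(f)$ by reversing all words. By Corollary~\ref{c-crit}, the opposite algebra of $A'$ is right coherent.
\end{proof}

Since a right coherent graded algebra is graded right coherent, this proves Theorem~\ref{intro-main}.

\section{Undecidability}
\label{s-undec}

For fixed $l$, $s$ and $d$, the polynomial $f_R$ has degree $3(s+11)\bigl(2d(4l+1)+1\bigr)$. Its coefficients are affine functions, defined over $\Z$ and independent of $k$, of the coefficients of $\rho_1,\dots,\rho_s$. Thus a presentation over $\Z$ gives a single computable polynomial in $\Z\la x,y\ra$ which serves for all fields. If the relations of $R$ depend affinely on a parameter $\lambda$, then the polynomials $f_R$ form a pencil.

\begin{proof}[Proof of Corollary~\ref{intro-undec}]
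By~\cite[Th.~A]{BW}, there is a recursive sequence of finitely presented groups $\Gamma_i$ such that the set $\Sigma$ of those $i$ for which $\Gamma_i$ has a nontrivial finite quotient is recursively enumerable but not recursive.

Let $\Gamma$ be a finitely presented group with generators $\sigma_1,\dots,\sigma_e$. Let $R(\Gamma)$ be obtained from the group algebra $k\Gamma$ by adjoining generators $p_j,q_j,p'_j,q'_j$ and the relation
$$
\sum_{j=1}^e\bigl(p_j(\sigma_j-1)q_j+p'_j(\sigma_j-1)q'_j\bigr)=1 .
$$
This algebra has a finite presentation over $\Z$, computable from that of $\Gamma$. We claim that it has a nonzero finite-dimensional module if and only if $\Gamma$ has a nontrivial finite quotient.

On a nonzero finite-dimensional module some $\sigma_j$ must act nontrivially. Finitely generated linear groups are residually finite~\cite{Mal}, so $\Gamma$ has a nontrivial finite quotient. Conversely, suppose that $\sigma_j$ has nontrivial image in a finite quotient $\Delta$. It permutes the basis of $k\Delta$ without fixed points, so $\sigma_j-1$ has rank at least $\lceil|\Delta|/2\rceil$ on this space. The identity operator is a sum of two operators of at most this rank, and each of them has the form $p(\sigma_j-1)q$. Letting the other new generators act as zero, we make $k\Delta$ an $R(\Gamma)$-module.

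By Theorem~\ref{main}, the polynomials $f_i=f_{R(\Gamma_i)}$ are as required. The last sentence of the corollary holds because $\N\setminus\Sigma$ is not recursively enumerable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro-pencil}]
$(a)$ By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat}, there is a commutative polynomial $D$ over $\Z$ such that an integer $n_0$ lies in $\Sigma$ if and only if $D(n_0,n_1,\dots,n_e)=0$ for some integers $n_1,\dots,n_e$.

Let $\Omega\in U(\mathfrak{sl}_2)$ be the Casimir element, normalized to act as $j^2$ on the simple module of dimension $j$. In the standard basis, $\Omega=(h+1)^2+4e_-e_+$. Put $\mathcal U=U(\mathfrak{sl}_2)[\zeta]/(\zeta^2-\Omega)$ with $\zeta$ central. The eigenvalues of $\zeta$ on finite-dimensional modules are nonzero integers, and each nonzero integer is the scalar by which $\zeta$ acts on some nonzero finite-dimensional module. So the central element $\eta=\zeta\otimes1+1\otimes\zeta$ of $\mathcal V=\mathcal U\otimes\mathcal U$ has the same two properties with all integers in place of the nonzero ones.

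Let $\eta_0,\dots,\eta_e$ be the copies of $\eta$ in $\mathcal V^{\otimes(e+1)}$, and put
$$
R_\lambda=\mathcal V^{\otimes(e+1)}\big/\bigl(D(\eta_0,\dots,\eta_e),\ \eta_0-\lambda\bigr).
$$
On a nonzero finite-dimensional $R_\lambda$-module, the $\eta_i$ have a common eigenvector over the algebraic closure of $k$, and its eigenvalues show that $\lambda\in\Sigma$. Conversely, let $D(\lambda,n_1,\dots,n_e)=0$ be a solution in integers. The tensor product of nonzero finite-dimensional $\mathcal V$-modules on which $\eta$ acts as $\lambda,n_1,\dots,n_e$ is then an $R_\lambda$-module. The algebra $R_\lambda$ has a finite presentation whose coefficients are integers, except for the one constant term $-\lambda$. Hence $f_{R_\lambda}=f+\lambda g$ with $f,g\in\Z\la x,y\ra$, and Theorem~\ref{main} applies.

$(b)$ Let $R_\lambda$ be generated by two invertible elements with $\xi_1\xi_2=\lambda\xi_2\xi_1$. If it has a module of dimension $\nu>0$, then $\lambda^\nu=1$, as one sees by taking determinants. If $\lambda^\nu=1$, then a cyclic permutation matrix and $\operatorname{diag}(1,\lambda,\dots,\lambda^{\nu-1})$ define such a module.

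$(c)$ Take the Weyl algebra $R=k\la\xi_1,\xi_2\mid\xi_1\xi_2-\xi_2\xi_1-1\ra$. In characteristic zero, taking traces shows that it has no nonzero finite-dimensional module. In characteristic $p$ it acts on $k[t]/(t^p)$.
\end{proof}

\end{document}
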